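\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the tail trichotomy\\ for diffusions with Markov switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}

\newcommand{\ind}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\BRA}[1]{{\left\{#1\right\}}}
\newcommand{\PAR}[1]{{\left(#1\right)}}
\newcommand{\SBRA}[1]{{\left[#1\right]}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
Bardet, Gu\'erin and Malrieu showed that the invariant measure of the diffusion $dY_t=-\lambda(X_t)Y_t\,dt+\sigma(X_t)\,dB_t$, where $X$ is a finite Markov chain, has polynomial, exponential-like or Gaussian-like tails according to the sign of $\min\lambda$. We give a short proof. The invariant measure is a mixture of Gaussian laws, and one identity for the moments of the random variance gives both the critical polynomial moment and the critical exponential moment. We also determine when the critical Gaussian moment is finite, which corrects one boundary case of the original statement.
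\end{abstract}

\noindent\textbf{AMS Classification 2020: }60J60, 60J27, 60H25.

\section{Introduction and main results}

The purpose of this note is to give an elementary and self-contained proof of the main theorem of Bardet, Gu\'erin and Malrieu \cite{BGM}, which describes the tails of a switched Ornstein-Uhlenbeck diffusion at equilibrium.

Let $X$ be an irreducible continuous time Markov chain on $E=\BRA{1,\ldots,d}$, $d\geq2$, with generator $A$ and invariant probability measure $\mu$. Its jump rates are $a(x)=-A(x,x)$. Its jump matrix $P$ has zero diagonal and satisfies $P(x,x')=A(x,x')/a(x)$ for $x\neq x'$. Given $\lambda:E\to\dR$, $\sigma:E\to(0,\infty)$ and a Brownian motion $B$ independent of $(X,Y_0)$, the equation $dY_t=-\lambda(X_t)Y_t\,dt+\sigma(X_t)\,dB_t$ is solved by
\begin{equation}\label{eq:explicit}
Y_t=Y_0R_{0,t}+\int_0^t\!\sigma(X_s)R_{s,t}\,dB_s,
\quad\text{where}\quad
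R_{s,t}=\exp\PAR{-\int_s^t\!\lambda(X_u)\,du}.
\end{equation}
We assume throughout that
\begin{equation}\label{eq:existence}
\sum_{x\in E}\mu(x)\lambda(x)>0.
\end{equation}
Guyon, Iovleff and Yao \cite{GIY} proved that $Y$ is then ergodic; we write $\nu$ for its invariant probability measure. Using renewal theory, de~Saporta and Yao \cite{SY} showed that $\nu$ has a power tail if $\lambda$ takes a negative value, and moments of all orders otherwise. The theorem of \cite{BGM} splits the second case in two and gives the critical exponent in each of the three regimes. We keep its notations.

\begin{nota}
Measures on $E$ are row vectors, functions are column vectors, and inequalities between vectors or matrices hold entry by entry. The spectral radius of a matrix $Q$ is $\rho(Q)$, and $Q^{(S)}$ is its restriction to $S\times S$. The extreme values of $\lambda$ and $\sigma^2$ are $\underline\lambda\leq\overline\lambda$ and $\underline\sigma^2\leq\overline\sigma^2$. For $p\in\dR$, set
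$$
\Lambda=\mathrm{diag}(\lambda),\quad
\Sigma=\mathrm{diag}(\sigma^2/2),\quad
A_p=A-p\Lambda,\quad
\eta_p=-\max_{\gamma\in\mathrm{Spec}(A_p)}\mathrm{Re\,}\gamma .
$$
If $\underline\lambda=0$, set $N=\BRA{\lambda=0}$, $\beta=\sigma^2/(2a)$, $\overline\beta=\max_N\beta$ and, for $v^2\overline\beta<1$,
$$
P_v^{(N)}=\PAR{\frac{P(x,x')}{1-\beta(x)v^2}}_{x,x'\in N}.
$$
If $\underline\lambda>0$, set $\alpha=\sigma^2/\lambda$, $\overline\alpha=\max_E\alpha$ and $H=\BRA{\alpha=\overline\alpha}$.
\end{nota}

\begin{thm}\label{th:tricho}
Let $\kappa=\sup\BRA{p\geq0,\ \eta_p>0}$. Then $\kappa\in(0,+\infty]$, and $p\mapsto\eta_p$ is continuous, positive on $(0,\kappa)$ and negative on $(\kappa,+\infty)$. Moreover:
\begin{enumerate}
\item If $\underline\lambda<0$, then $\kappa\leq\min\BRA{-a(x)/\lambda(x),\ \lambda(x)<0}$, and $\nu$ has a finite moment of order $p>0$ exactly when $p<\kappa$.
\item If $\underline\lambda=0$, then $\kappa=+\infty$, and $\int e^{vy}\,\nu(dy)$ is finite exactly when $|v|<v_c$, where
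\begin{equation}\label{eq:vc}
v_c=\sup\BRA{v>0,\ v^2\overline\beta<1\text{ and }\rho(P_v^{(N)})<1}.
\end{equation}
\item If $\underline\lambda>0$, then $\kappa=+\infty$ and, for every $v\in\dR$,
\begin{equation}\label{eq:gauss}
\exp\PAR{\frac{\underline\sigma^2v^2}{4\overline\lambda}}\leq\int\!e^{vy}\,\nu(dy)\leq\exp\PAR{\frac{\overline\sigma^2v^2}{4\underline\lambda}}.
\end{equation}
The integral $\int e^{\delta y^2}\,\nu(dy)$ is finite for $\delta<1/\overline\alpha$ and infinite for $\delta>1/\overline\alpha$. For $\delta=1/\overline\alpha$, it is finite exactly when all the eigenvalues of $(A+\Lambda)^{(H)}$ have a negative real part.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.5]{BGM}, except for the last sentence. The statement there (we refer to the arXiv version) makes the integral always infinite at $\delta=1/\overline\alpha$, a value that its proof does not treat. That assertion is false in general: if $H=\BRA{x}$, the integral is finite as soon as $\lambda(x)<a(x)$. Remark \ref{rem:example} computes it in an example.
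\end{rem}

In \cite{BGM} each regime has its own proof. Points 1 and 3 rest on It\^o's formula and differential inequalities, with separate arguments for divergence. Point 2 is the longest. It requires a path expansion for the excursions in $N$, the chain observed at the returns to $E\setminus N$, a comparison with a perpetuity, a theorem of Alsmeyer, Iksanov and R\"osler \cite{AIR}, and a transfer back to continuous time. Tail estimates for related models have since been obtained in \cite{MT,LS,AB}, among others.

Here we work at equilibrium from the start. The measure $\nu$ is a centered Gaussian law with a random variance $V$. When $\underline\lambda>0$, the variable $2V$ is an average of values of $\alpha$, and this gives Point 3. The two other points come from the identity
$$
m_p=p\,m_{p-2}\,\Sigma\int_0^\infty\!e^{tA_p}\,dt,
\quad\text{where}\quad m_p(x)=\dE\PAR{V^{p/2}\ind_\BRA{X_0=x}}.
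$$
It holds in $[0,+\infty]$ for every $p>0$, so it proves divergence as well as finiteness, critical values included. Point 1 follows by induction, and Point 2 by comparing the series of the even moments with two geometric series. Besides basic facts on finite chains and matrices, we only use the Feynman-Kac formula and the Perron-Frobenius theorem.

The ingredients have the following origins. The Gaussian mixture underlies the Laplace transform computations of \cite{BGM} and is stated by Lindskog and Pal~Majumder \cite[Theorem 1]{LM}. The moment identity, and its proof by differentiating a power of the integral, are classical for exponential functionals of L\'evy processes: see Carmona, Petit and Yor \cite{CPY} and the survey \cite{BY}. Matrix versions, in ranges where the moments are finite, appear in \cite[Proposition 3.6]{KKPW} and, for integer moments of $Y$, in \cite{HJMST}. The closest work is that of Stephenson \cite[Proposition 1.8 and Lemma 1.9]{Ste}. For nondecreasing Markov additive processes, he lets $p\to\infty$ in the recursion to get a sufficient condition for exponential moments; the finiteness half of Proposition \ref{prop:expo} follows his idea. Finally, our study of $\eta_p$ is a shortened form of \cite[Propositions 4.1 and 4.2]{BGM}. What we add is the use of the identity with infinite values, the monotonicity argument which makes the exponential criterion sharp, its identification with \eqref{eq:vc}, and the critical Gaussian case.

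Section \ref{sec:variance} introduces $V$ and proves the identity. Sections \ref{sec:gauss}, \ref{sec:expo} and \ref{sec:poly} deal with Gaussian, exponential and polynomial moments, and can be read in any order.

\section{The random variance and its moments}\label{sec:variance}

From now on $X$ is stationary and indexed by $\dR$. Define
$$
V_t=\int_{-\infty}^t\!\sigma(X_s)^2R_{s,t}^2\,ds
\quad\text{and}\quad V=V_0 .
$$
By \eqref{eq:existence} and the ergodic theorem, $R_{s,t}$ almost surely decays exponentially fast as $s\to-\infty$ or $t\to+\infty$. So $V_t$ is finite. It depends only on ${(X_s)}_{s\leq t}$, and the law of $(X_t,V_t)$ does not depend on $t$. Since $\overline\lambda>0$ and $R_{s,0}\geq e^{\overline\lambda s}$ for $s\leq0$, we also have
\begin{equation}\label{eq:lower}
V\geq\underline\sigma^2/(2\overline\lambda)>0.
\end{equation}

Let $t\to\infty$ in \eqref{eq:explicit}. The first term tends to $0$. Given $X$, the second one is centered Gaussian, and its variance has the same law as $\int_{-t}^0\sigma(X_s)^2R_{s,0}^2\,ds$, which increases to $V$. Hence $\nu$ is the law of $\sqrt V Z$, with $Z$ standard Gaussian and independent of $V$. Integrating in $Z$ gives
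\begin{equation}\label{eq:mixture}
\begin{gathered}
\int\!|y|^p\,\nu(dy)=\dE\PAR{|Z|^p}\dE\PAR{V^{p/2}},\qquad
\int\!e^{vy}\,\nu(dy)=\dE\PAR{e^{v^2V/2}},\\
\int\!e^{\delta y^2}\,\nu(dy)=\dE\PAR{(1-2\delta V)_+^{-1/2}},
\end{gathered}
\end{equation}
with $0^{-1/2}=+\infty$.

We recall two standard facts. The Feynman-Kac formula states that, for $p\in\dR$, $S\subset E$ and $x,x'\in S$,
\begin{equation}\label{eq:FK}
e^{tA_p^{(S)}}(x,x')=\dE_x\PAR{R_{0,t}^p\,\ind_\BRA{X_t=x'}\ind_\BRA{X_u\in S\text{ for all }u\in[0,t]}},
\end{equation}
where $\dE_x$ is the expectation given $X_0=x$. The Perron-Frobenius theorem \cite[Chapter 2]{BP}, applied to the irreducible nonnegative matrix $A_p+cI$ with $c$ large, provides a vector $h_p>0$ such that
\begin{equation}\label{eq:PF}
A_ph_p=-\eta_ph_p\quad\text{and}\quad\mu h_p=1 .
\end{equation}
Multiplying on the left by $\mu$ and using $\mu A=0$, we get
\begin{equation}\label{eq:eta}
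\eta_p=p\,\mu\Lambda h_p .
\end{equation}
If $\underline\lambda\geq0$, this is positive for every $p>0$, since $\lambda$ is not identically zero. Thus $\kappa=+\infty$ in Points 2 and 3.

\begin{prop}\label{prop:identity}
For $p\in\dR$, define a row vector $m_p$ and a matrix $G_p$, with entries in $[0,+\infty]$, by
$$
m_p(x)=\dE\PAR{V^{p/2}\ind_\BRA{X_0=x}}
\quad\text{and}\quad
G_p=\int_0^\infty\!e^{tA_p}\,dt .
$$
All the entries of $G_p$ are finite if and only if $\eta_p>0$. For every $p>0$, with the convention $0\times\infty=0$,
\begin{equation}\label{eq:identity}
m_p=p\,m_{p-2}\,\Sigma\,G_p .
\end{equation}
\end{prop}

\begin{proof}
The first assertion holds because $G_ph_p=\PAR{\int_0^\infty e^{-\eta_pt}\,dt}h_p$ and $h_p>0$.

On $(-\infty,0]$, the function
$$
F(s)=\int_{-\infty}^s\!\sigma(X_u)^2R_{u,0}^2\,du=V_sR_{s,0}^2
$$
is positive, continuous and piecewise $\mathcal C^1$, and it increases from $0$ to $V$. Therefore
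$$
V^{p/2}=\frac p2\int_{-\infty}^0\!F(s)^{p/2-1}F'(s)\,ds
=p\int_{-\infty}^0\!V_s^{p/2-1}\,\frac{\sigma(X_s)^2}{2}\,R_{s,0}^p\,ds .
$$
Multiply by $\ind_\BRA{X_0=x'}$ and take expectations. By the Markov property at time $s$, stationarity and \eqref{eq:FK} with $S=E$, the integrand has expectation
$$
\sum_{x\in E}m_{p-2}(x)\,\frac{\sigma(x)^2}{2}\,e^{|s|A_p}(x,x').
$$
Everything is nonnegative, so Tonelli's theorem gives \eqref{eq:identity}.
\end{proof}

\section{Gaussian moments of the invariant measure}\label{sec:gauss}

In this section $\underline\lambda>0$, and we prove Point 3 of Theorem \ref{th:tricho}.

\subsection{Away from the critical value}

The argument for \eqref{eq:lower} also gives $V\leq\overline\sigma^2/(2\underline\lambda)$, and \eqref{eq:gauss} follows from these two bounds and \eqref{eq:mixture}.

Next, $w(ds)=2\lambda(X_s)R_{s,0}^2\,ds$ is a probability measure on $(-\infty,0]$, with distribution function $s\mapsto R_{s,0}^2$, and
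\begin{equation}\label{eq:average}
2V=\int_{-\infty}^0\!\alpha(X_s)\,w(ds).
\end{equation}
Thus $2V\leq\overline\alpha$, and $\int e^{\delta y^2}\,\nu(dy)$ is finite for $\delta<1/\overline\alpha$ by \eqref{eq:mixture}. For every $t>0$, the chain stays in $H$ during $[-t,0]$ with positive probability, and then $2V\geq\overline\alpha(1-e^{-2\underline\lambda t})$. So if $\delta>1/\overline\alpha$, the event $\BRA{2\delta V\geq1}$ has positive probability and the integral is infinite.

\subsection{The critical value}

This subsection is only needed for the corrected boundary case $\delta=1/\overline\alpha$. By \eqref{eq:mixture} and \eqref{eq:average}, the integral is then $\dE(D^{-1/2})$, where
$$
D=\int_{-\infty}^0\!\PAR{1-\frac{\alpha(X_s)}{\overline\alpha}}\,w(ds).
$$
If $H=E$, then $D=0$ and the integral is infinite. This agrees with the theorem, since $A+\Lambda=A_{-1}$ has the eigenvalue $-\eta_{-1}$, which is positive by \eqref{eq:eta}.

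Let $H\neq E$. The right-continuous version of ${(X_{-t})}_{t\geq0}$ is an irreducible Markov chain. Let $\tau\geq0$ be its hitting time of $E\setminus H$, and $\theta$ the time from $\tau$ to its next jump. With $c=\min_{x\notin H}(1-\alpha(x)/\overline\alpha)>0$, we have
$$
c\,\big(1-e^{-2\underline\lambda\theta}\big)R_{-\tau,0}^2\leq D\leq R_{-\tau,0}^2 .
$$
Given the reversed path up to time $\tau$, the variable $\theta$ has one of finitely many exponential laws, and $(1-e^{-2\underline\lambda\theta})^{-1/2}$ is integrable under each of them. Hence $\dE(D^{-1/2})$ is finite if and only if $\dE(R_{-\tau,0}^{-1})$ is. By stationarity and \eqref{eq:FK} with $p=-1$ and $S=H$,
$$
\dE\PAR{R_{-\tau,0}^{-1}}-1
=\dE\int_0^\tau\!\lambda(X_{-t})R_{-t,0}^{-1}\,dt
=\sum_{x,x'\in H}\mu(x)\lambda(x)\int_0^\infty\!e^{t(A+\Lambda)^{(H)}}(x,x')\,dt .
$$
The weights $\mu(x)\lambda(x)$ are positive and the integrands are nonnegative. So this sum is finite exactly when $t\mapsto e^{t(A+\Lambda)^{(H)}}$ is integrable, that is, when all the eigenvalues of $(A+\Lambda)^{(H)}$ have a negative real part. This completes the proof of Point 3.\qed

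\begin{rem}\label{rem:example}
Take $E=\BRA{1,2}$, $a\equiv2$, $\lambda\equiv1$, $\sigma(1)^2=2$ and $\sigma(2)^2=1$, so that $\overline\alpha=2$. Identity \eqref{eq:identity} reads $m_p(pI-A)=p\,m_{p-2}\Sigma$. An integration by parts shows that the vectors $\int_{1/2}^1u^{p/2}\,(4u-2,\,4-4u)\,du$ solve this recursion, and the one for $p=0$ is $\mu$. So $V$ has the integer moments of the uniform law on $[1/2,1]$, hence has that law, and
$$
\int\!e^{y^2/\overline\alpha}\,\nu(dy)=\int_{1/2}^1\frac{2\,du}{\sqrt{1-u}}=2\sqrt2<+\infty .
$$
\end{rem}

\section{Exponential moments of the invariant measure}\label{sec:expo}

In this section $\underline\lambda=0$, so that $G_p$ is finite for every $p>0$. Let $T=\inf\BRA{t\geq0,\ X_t\notin N}$. Then $R_{0,t}=1$ for $t\leq T$ and $R_{0,t}<1$ for $t>T$. By \eqref{eq:FK} and dominated convergence, as $p$ increases to infinity,
$$
G_p(x,x')=\dE_x\int_0^\infty\!R_{0,t}^p\ind_\BRA{X_t=x'}\,dt
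\quad\text{decreases to}\quad
G(x,x')=\dE_x\int_0^T\!\ind_\BRA{X_t=x'}\,dt .
$$
The matrix $G$ vanishes outside $N\times N$, and $G^{(N)}=\int_0^\infty e^{tA^{(N)}}dt=(-A^{(N)})^{-1}$. Set $K_p=\Sigma G_p$ and $K=\Sigma G$, so that $K_p$ decreases to $K$.

\begin{prop}\label{prop:expo}
The Laplace transform $L(v)=\int e^{vy}\,\nu(dy)$ is finite if and only if $v^2\rho(K)<1$.
\end{prop}

\begin{proof}
Since $m_0=\mu$, identity \eqref{eq:identity} gives $\dE(V^n)=2^nn!\,\mu K_2K_4\cdots K_{2n}\one$, where $\one$ is the constant function $1$. By \eqref{eq:mixture},
$$
L(v)=\sum_{n\geq0}v^{2n}\,\mu K_2K_4\cdots K_{2n}\one .
$$
If $v^2\rho(K)<1$, then $v^2\rho(K_{2j})<1$ for some $j$, by continuity of the spectral radius. All the factors after the $j^{\text{th}}$ are at most $K_{2j}$, so the series converges.

Conversely, $L(v)\geq\sum_{n}\mu(v^2K)^n\one$. Since $\mu>0$, the finiteness of $L(v)$ forces $(v^2K)^n\to0$, that is, $v^2\rho(K)<1$.
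\end{proof}

\begin{proof}[Proof of Point 2 of Theorem \ref{th:tricho}]
It remains to check that $v_c=\rho(K)^{-1/2}$. We use a classical criterion (see \cite[Chapter 6]{BP}): a nonnegative matrix $Q$ satisfies $\rho(Q)<1$ if and only if $Qg<g$ for some $g>0$. Indeed, if $\rho(Q)<1$ one can take $g=\sum_nQ^n\one$; and if $Qg<g$, then $Q$ is a strict contraction for the norm $\max_x|f(x)|/g(x)$.

Fix $v>0$ and consider the condition
\begin{equation}\label{eq:cond}
v^2\Sigma^{(N)}h<-A^{(N)}h\quad\text{for some vector }h>0\text{ on }N .
\end{equation}
Put $g=-A^{(N)}h$, that is, $h=G^{(N)}g$. In \eqref{eq:cond} the vector $g$ is positive, and conversely $g>0$ implies $h>0$. So \eqref{eq:cond} says that $v^2K^{(N)}g<g$ for some $g>0$, which means $v^2\rho(K)<1$.

On the other hand, dividing row $x$ by $a(x)$ turns the inequality of \eqref{eq:cond} into
$$
(P^{(N)}h)(x)<(1-\beta(x)v^2)\,h(x),\quad x\in N .
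$$
This has a solution $h>0$ if and only if $v^2\overline\beta<1$ and $\rho(P_v^{(N)})<1$. The bounded set in \eqref{eq:vc} is therefore $\BRA{v>0,\ v^2\rho(K)<1}$, and
$$
v_c=\rho(K)^{-1/2}=\rho\PAR{\Sigma^{(N)}(-A^{(N)})^{-1}}^{-1/2}. \qedhere
$$
\end{proof}

\section{Polynomial moments of the invariant measure}\label{sec:poly}

We first prove the assertions of Theorem \ref{th:tricho} on $\eta_p$, whatever the sign of $\underline\lambda$.

\begin{prop}\label{prop:eta}
We have $\kappa>0$. The function $p\mapsto\eta_p$ is continuous and positive on $(0,\kappa)$. If $\kappa$ is finite, it vanishes at $\kappa$ and is negative on $(\kappa,+\infty)$. If $\lambda(x)<0$, then $\kappa\leq-a(x)/\lambda(x)$.
\end{prop}

\begin{proof}
By \eqref{eq:FK} and \eqref{eq:PF}, $\dE\PAR{R_{0,t}^ph_p(X_t)}=e^{-\eta_pt}$. As $h_p>0$, it follows that
$$
\eta_p=-\lim_{t\to\infty}\frac1t\log\dE\PAR{R_{0,t}^p}.
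$$
By H\"older's inequality $\eta$ is concave on $\dR$, hence continuous, and $\eta_0=0$.

The vectors $h_p$ are bounded because $\mu h_p=1$. Any limit point $h$ as $p\to0$ satisfies $Ah=0$ and $\mu h=1$, so $h_p\to\one$. By \eqref{eq:eta} and \eqref{eq:existence}, $\eta_p>0$ for small $p>0$. Thus $\kappa>0$, and the signs follow from concavity and continuity.

Finally, row $x$ of \eqref{eq:PF} reads
$$
(a(x)+p\lambda(x)-\eta_p)\,h_p(x)=\sum_{x'\neq x}A(x,x')h_p(x')\geq0 .
$$
So $\eta_p\leq a(x)+p\lambda(x)$, which gives the bound on $\kappa$.
\end{proof}

\begin{proof}[Proof of Point 1 of Theorem \ref{th:tricho}]
By \eqref{eq:mixture}, the moment of order $p>0$ of $\nu$ is finite if and only if all the entries of $m_p$ are.

If $p\geq\kappa$, then $\eta_p\leq0$ and $G_p$ has an infinite entry. Since $m_{p-2}\Sigma>0$, identity \eqref{eq:identity} shows that $m_p$ has one too.

If $p<\kappa$, then $G_q$ is finite for every $q\in(0,p]$. Repeated use of \eqref{eq:identity} reduces the finiteness of $m_p$ to that of $m_q$ for some $q\in(-2,0]$, and this follows from \eqref{eq:lower}.
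\end{proof}

\end{document}
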